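\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\sM}{\overline{\mathcal{M}}}
\newcommand{\qM}{\overline{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Multidegrees and Franchetta's Conjecture]
      {Multidegrees and the strong Franchetta Conjecture}
\author{Claude}
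\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong Franchetta Conjecture over any
ground field: for the generic pointed curve of genus $g\geq 3$, the
canonical class and the marked points form a basis for the rational
points of the Picard scheme. The proof uses neither mapping class
groups nor a computation of the Picard group of the moduli space, and
it does not pass through characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a ground field $k$ and integers $g\geq 3$ and $n\geq 0$. Over the
generic point $\eta_n$ of the moduli space $M_{g,n}$ lies a smooth
curve $C_{\eta_n}$ of genus $g$ with rational points $c_1,\ldots,c_n$,
the \emph{generic $n$-pointed curve}. The only divisor classes in sight
are the combinations of the $c_i$ and the canonical class. Franchetta
\cite{Franchetta} predicted, for $n=0$, that there are no others. The
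\emph{strong Franchetta Conjecture} makes the same prediction for all
rational points of the Picard scheme.

Over $\CC$, the original conjecture was derived by Arbarello and
Cornalba \cite{AC87} from Harer's work \cite{Harer83} on the mapping
class group, and the strong form is due to Mestrano \cite{Mestrano} and
Kouvidakis \cite{Kouvidakis}. Woolf \cite{Woolf} has another way to
pass from the weak to the strong form, and Hain \cite{Hain} approached
the problem through Torelli groups and Hodge theory. For arbitrary $k$
and $n$ the result is a theorem of Schr\"oer (\cite{Schroer}, Theorem
5.1), whose argument was extended to low genus by Fringuelli and
Viviani (\cite{FV}, Theorem 5.6). It rests on Moriwaki's determination
\cite{Moriwaki} of $\Pic(\qM_{g,n})\otimes\QQ$. Moriwaki deduces this
by \'etale cohomology from the complex case \cite{AC98}, which depends
on Hodge theory and on Harer's vanishing theorem \cite{Harer86}. As far
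as we know, all existing proofs rely in the end on the topology of
mapping class groups.

The goal of this paper is to prove Schr\"oer's theorem without any link
of this chain. Beyond the foundations of the moduli spaces, the one
fact about them that we quote is that a cotangent class $\psi$ is nef
and big. The other tools are Grothendieck--Riemann--Roch for a smooth
family of curves, the Hodge Index Theorem for surfaces, and standard
properties of Picard schemes.

The idea is to read off the $n+1$ coefficients of a divisor class in
advance, as its degrees on certain rational components of stable
curves. They are therefore integers from the start, and no divisibility
question arises. After subtracting the predicted combination, we can
extend the class to a line bundle $L$ having degree zero on \emph{every
component of every stable curve}. The numbers $-(L^2)$ attached to
one-parameter families then define a nef class on the moduli space.
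This class vanishes by induction over the boundary, because
$\psi^{2g}=0$ for families of smooth curves. It follows that $L$ is
torsion on the generic curve, and a single degeneration shows that it
is trivial there.

Several ideas are borrowed. Induction over the boundary is the method
of Arbarello and Cornalba \cite{AC98}; the identity $\psi^{2g}=0$
takes the place of Harer's vanishing theorem. That identity combines
two relations of Mumford \cite{Mumford83}, and it is an easy and weak
form of results of Looijenga \cite{Looijenga} and of Graber and Vakil
\cite{GV}. Testing divisors on one-dimensional strata is familiar from
\cite{GKM}. The number $-(L^2)$ is the N\'eron--Tate height in its
intersection-theoretic form, as in \cite{Shioda}. The removal of
torsion by means of ordinary elliptic tails, taken from a pencil with
trivial Mordell--Weil group, is Schr\"oer's (\cite{Schroer}, Sections 2
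and 3). We prove what we need from each of these sources.

The paper is arranged as follows. Section 1 lists the quoted facts. In
Section 2 we find the coefficients and construct $L$. Section 3
contains the vanishing criterion for nef classes. In Section 4 we use
it to show that $L$ has finite order, and Section 5 deals with line
bundles of finite order. The theorem is deduced in Section 6, and the
last section raises two questions.

\section{Preliminaries}

In Sections 1--5 the ground field $k$ is algebraically closed, of
characteristic $p\geq 0$. Varieties are integral.

For $2g-2+n>0$, the stack $\sM_{g,n}$ of stable $n$-pointed curves of
genus $g$ is a smooth, proper, irreducible Deligne--Mumford stack of
dimension $3g-3+n$. Its universal curve is $\sM_{g,n+1}$, and its
coarse space $\qM_{g,n}$ is a normal projective variety (\cite{DM},
\cite{Knudsen}). We write $\omega$ for the relative dualizing sheaf of
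a family and $x_1,\ldots,x_n$ for its marked sections. Every line
bundle on the stack has a power that descends to the coarse space, and
every irreducible complete curve in the coarse space is the image of a
smooth projective curve mapping to the stack. So line bundles on the
stack define classes in $\Pic(\qM_{g,n})\otimes\QQ$, whose nefness or
numerical triviality can be tested on families over smooth projective
curves. A general curve of genus $g\geq 3$ has no automorphisms
\cite{Poonen}. For such $g$ the stack thus contains a dense open
subscheme, and $C_{\eta_n}$ is the generic fiber of the universal
curve.

If $C$ is a smooth, proper, geometrically connected curve over a field
$F$, we denote by $\Pic(C/F)$ the group of $F$-points of its Picard
scheme. Extending $F$ induces an injection on this group. It contains
$\Pic(C)$, with equality if $C$ has a rational point (\cite{BLR},
Section 8.1, Proposition 4).

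We shall quote the following three facts, all valid in any
characteristic.

\begin{itemize}
\item[(A)] If $n\geq 1$ and $3g-3+n\geq 2$, then $\psi=x_n^*\omega$ is
nef and big on $\qM_{g,n}$. This is \cite{Keel}, Theorem 0.4, where
$\psi$ appears as the sheaf $\omega(x_1+\ldots+x_{n-1})$ on the
universal curve over $\sM_{g,n-1}$. Keel attributes this part of his
theorem to Szpiro, Viehweg and Koll\'ar.

\item[(B)] A line bundle $L$ on a family of stable curves $X\ra S$ has
a \emph{Deligne pairing} $\langle L,L\rangle$. This is a line bundle on
$S$, compatible with base change, whose degree is the intersection
number $(L^2)$ on $X$ when $S$ is a smooth projective curve
\cite{Deligne}.

\item[(C)] On a normal projective variety, every numerically trivial
line bundle has a positive power in $\Pic^0$ (\cite{SGA6}, Expos\'e
XIII, Theorem 4.6), and the reduced scheme underlying $\Pic^0$ is the
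abelian variety dual to the target of the Albanese morphism
\cite{FGA}.
\end{itemize}

We also need a standard numerical criterion.

\begin{lemma}
\label{criterion}
Let $V$ be a projective variety of dimension $d\geq 1$, and let
$N,H\in\Pic(V)\otimes\QQ$ be nef classes with $H$ big. If
$N\cdot H^{d-1}=0$, then $N$ is numerically trivial.
\end{lemma}

\begin{proof}
By Kodaira's Lemma, $H=A+D$ with $\QQ$-Cartier divisors $A$ ample and
$D$ effective. Products of nef classes are nonnegative on effective
cycles \cite{Kleiman}, so
$$
N\cdot H^{d-1}-N\cdot A^{d-1}
=\sum_{i=0}^{d-2}N\cdot H^i\cdot A^{d-2-i}\cdot D\geq 0 .
$$
Hence $N\cdot A^{d-1}=0$. Any irreducible curve $B\subset V$ is a
component of a proper intersection of $d-1$ members of $|mA|$, for a
suitable $m>0$. Therefore
$0\leq N\cdot B\leq m^{d-1}N\cdot A^{d-1}=0$.
\end{proof}

\section{Multidegrees}
\label{multidegrees}

Suppose $g\geq 3$ and $n\geq 1$. Put $\shM=\sM_{g,n}$, and let
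$\pi:\shC\ra\shM$ be the universal curve. A line bundle on $\shC$
induces a line bundle on every stable $n$-pointed curve $X$ of genus
$g$ over an algebraically closed extension of $k$. We say that it has
\emph{multidegree zero} if its degree on each irreducible component of
each such $X$ vanishes. This section is devoted to the following
statement:

\begin{proposition}
\label{coefficients}
There is a homomorphism $e:\Pic(C_{\eta_n})\ra\ZZ^{n+1}$ sending
$K_{C_{\eta_n}},c_1,\ldots,c_n$ to the standard basis, such that every
class in the kernel extends to a line bundle of multidegree zero on
$\shC$.
\end{proposition}

A \emph{subcurve} $Y\subset X$ is a union of irreducible components,
and $Y^c$ is the union of the remaining ones. A connected subcurve,
marked by the $x_i$ lying on it and by the points of $Y\cap Y^c$, is
itself a stable pointed curve. Degrees are locally constant in
families, and products of moduli stacks of stable curves are connected.
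This gives a \emph{replacement principle} for any line bundle $L$ on
$\shC$:

\begin{itemize}
\item[(R)] Suppose $X$ is the union of connected subcurves $Y_j$
without common components. The degrees $\deg(L|_{Y_j})$ do not change
if the $Y_j$ are replaced by other stable curves with the same genera
and the same sets of markings.
\end{itemize}

Call a component of $X$ a \emph{tripod} if its normalization is $\PP^1$
and has exactly three points lying over nodes or markings. Every
$\sM_{h,m}$ contains a curve consisting of tripods. For tripods
$T\subset X$ with $T^c$ connected, we set
\begin{align*}
e_0(L)&=\deg(L|_T) &&\text{if $T$ meets $T^c$ in three points,}\\
e_i(L)&=\deg(L|_T) &&\text{if $T$ meets $T^c$ in two points and
contains $x_i$.}
\end{align*}
By (R), these numbers do not depend on the pair $(X,T)$. We may compute
them on the \emph{test curves} for which $T^c$ is smooth, of genus
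$g-2$ and $g-1$ respectively. The sheaf $\omega$ has degree $1$ on a
tripod of the first kind and degree $0$ on those of the second kind. So
$e=(e_0,\ldots,e_n)$ sends $\omega,\O(x_1),\ldots,\O(x_n)$ to the
standard basis.

\begin{lemma}
\label{two points}
Suppose $e(L)=0$. If $Y$ and $Y^c$ are connected and meet in exactly
two points, then $\deg(L|_Y)=0$. Moreover, $L$ has total degree zero on
the fibers of $\pi$.
\end{lemma}

\begin{proof}
Let $h$ be the genus of $Y$. Take $h$ pairs of tripods, the two members
of a pair meeting each other twice, and take one tripod containing
$x_i$ for each marking $x_i\in Y$. By stability there is at least one
such piece. Each piece has two unused special points, so we can string
the pieces into a chain with two free ends. By (R) we may assume that
$Y$ is this chain. Its two ends are attached to the connected curve
$Y^c$, so every tripod of $Y$ has connected complement in $X$. The
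degree of $L$ on such a tripod is one of the $e_i(L)$, hence zero. For
the last assertion, apply this to both components of the test curve for
$e_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coefficients}]
The stack $\shC$ is smooth and generically a scheme. Hence
$\Pic(\shC)\ra\Pic(C_{\eta_n})$ is surjective, and its kernel is
generated by the components of the reduced divisors $\pi^*\Delta$,
where $\Delta\subset\shM$ runs through the prime divisors. If the
general curve in $\Delta$ is irreducible, then $\pi^*\Delta$ is prime,
and it has multidegree zero. Otherwise the general curve in $\Delta$
consists of two smooth components meeting in one node, and
$\pi^*\Delta=D_\Delta+D'_\Delta$. Here $D_\Delta$ denotes the divisor
swept out by the component not containing $x_1$. Every curve in such a
$\Delta$ has a separating node, so $D_\Delta$ and $D'_\Delta$ miss the
test curves. This shows that $e$ factors through $\Pic(C_{\eta_n})$.

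Now extend a class in the kernel to a line bundle $L$ on $\shC$. The
divisor $D_\Delta$ meets the general fiber of $D'_\Delta\ra\Delta$
transversally in one point, so it has degree $-1$ on the general fiber
of $D_\Delta\ra\Delta$. It misses the general curve of any other prime
divisor of $\shM$. Twisting by a combination of the finitely many
$D_\Delta$, we therefore achieve that $L$ has degree zero on the
general fiber of each $D_\Delta\ra\Delta$, and we still have $e(L)=0$.
By (R), and because the total degree is zero, $L$ then has degree zero
on both sides of every separating node. Together with Lemma
\ref{two points} this gives:
\begin{itemize}
\item[($*$)] If $Y$ and $Y^c$ are connected and meet in one or two
points, then $\deg(L|_Y)=0$.
\end{itemize}

We claim that $L$ has multidegree zero. Applying (R) to the irreducible
components of a curve, we see that it suffices to treat curves $X$
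consisting of tripods. Let $T\subset X$ be one of them, and let
$Y_1,\ldots,Y_r$ be the connected components of $T^c$. Each $Y_j^c$ is
connected, and $Y_j\cap Y_j^c=Y_j\cap T$. If some $Y_j$ meets $T$ in
three points, then $r=1$ and $\deg(L|_T)=e_0(L)=0$. If not, $L$ has
degree zero on all $Y_j$ by ($*$), and hence on $T$.
\end{proof}

\section{Nef classes}

In this section the genus $g\geq 0$ is arbitrary, and $n\geq 1$
satisfies $2g-2+n>0$. The space $\qM_{g,n}$ is stratified by dual
graphs. The closures of the one-dimensional strata are called
\emph{F-curves}. At the generic point of an F-curve all components but
one are tripods, and the normalization of the remaining one is the
generic curve of $M_{0,4}$ or $M_{1,1}$. Being images of $\qM_{0,4}$ or
$\qM_{1,1}$, the F-curves are rational.

\begin{proposition}
\label{nef}
A nef class $N\in\Pic(\qM_{g,n})\otimes\QQ$ with degree zero on all
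F-curves is numerically trivial.
\end{proposition}

The next lemma allows us to pass from the boundary to the interior.

\begin{lemma}
\label{vanishing}
Suppose $d=3g-3+n\geq 2$. Let $f:X\ra U$ be a family of smooth
$n$-pointed curves of genus $g$ over a smooth quasiprojective variety.
Then $\psi^{d-1}=0$ in the Chow ring $A^*(U)\otimes\QQ$.
\end{lemma}

\begin{proof}
For $g=0$ the last three markings trivialize the family, so $\psi=0$.
Assume $g\geq 1$. Set $K=c_1(\omega)$, $E=f_*\omega$ and
$\lambda=c_1(E)$. Grothendieck--Riemann--Roch gives
$$
\ch(E)-1=f_*\Bigl(\frac{K}{1-e^{-K}}\Bigr)
=f_*\Bigl(1+\frac{K}{2}+\frac{K^2}{12}-\frac{K^4}{720}+\ldots\Bigr),
$$
and $K/2$ is the only odd term of the series. Thus $12\lambda=f_*(K^2)$
and $\ch_{2j}(E)=0$ for $j\geq 1$. The latter means
$\ch(E\oplus E^\vee)=2g$, that is, $c(E)c(E^\vee)=1$.

The canonical system of a smooth curve of genus $g\geq 1$ has no base
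points. So there is an exact sequence
$$
0\longrightarrow G\longrightarrow f^*E\longrightarrow\omega
\longrightarrow 0
$$
with $G$ locally free of rank $g-1$, and we obtain
$$
c(G\oplus G^\vee)=\frac{1}{(1+K)(1-K)}=1+K^2+K^4+\ldots
$$
Since $G\oplus G^\vee$ has rank $2g-2$, this forces $K^{2g}=0$. Pulling
back along $x_n$ gives $\psi^{2g}=0$. For $g\geq 3$ we have
$2g\leq 3g-3\leq d-1$, and we are done.

For $g=1,2$ we have $0=c_2(G)=K^2-K\cdot f^*\lambda+f^*c_2(E)$.
Applying $f_*$ yields $12\lambda=(2g-2)\lambda$, so $\lambda=0$ and
$c_2(E)=\lambda^2/2-\ch_2(E)=0$. Hence $c(E)=1$ and $c(G)=1/(1+K)$,
which forces $K^g=0$. Thus $\psi^g=0$, and $g\leq d-1$ holds in both
cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nef}]
We use induction on $d=3g-3+n$. For $d\leq 1$ the moduli space is a
point or an F-curve, so assume $d\geq 2$.

First we show that $N$ is numerically trivial on the boundary. The
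boundary is covered by the images of finite gluing maps. Their sources
are $\qM_{g-1,n+2}$ (if $g\geq 1$) and products $M'\times M''$ of two
moduli spaces, each with at least one marking. All sources have
dimension $d-1$. The first map sends F-curves to F-curves, so the
induction hypothesis applies to the pullback of $N$. For the same
reason $N$ is numerically trivial on $M'\times\{z\}$ if $z\in M''$ is a
zero-dimensional stratum, and hence for every closed point $z\in M''$.
The same goes for the slices $\{z\}\times M''$. Let $A$ be the sum of
the pullbacks of very ample classes on $M'$ and $M''$. By the binomial
formula, $A^{d-2}$ is represented by a combination of curves lying in
slices. So $N\cdot A^{d-2}=0$, and $N$ is numerically trivial on
$M'\times M''$ by Lemma \ref{criterion}.

Next, choose a prime $l\geq 3$ different from $p$. Let $U$ be a
connected component of the moduli stack of smooth $n$-pointed curves of
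genus $g$ endowed with a basis for the $l$-torsion of the Jacobian. It
is finite \'etale over the stack of smooth pointed curves, and its
objects have no automorphisms by Serre's Lemma (\cite{Mumford70},
Section 21, Theorem 5). So $U$ is a smooth variety, finite and
surjective over $M_{g,n}$. Let $V$ be the normalization of $\qM_{g,n}$
in the function field of $U$. Then $U\subset V$ is the preimage of
$M_{g,n}$.

By Lemma \ref{vanishing}, the class
$\psi^{d-1}\cap[V]\in A_1(V)\otimes\QQ$ restricts to zero on $U$. It is
therefore represented by a combination of curves in $V\smallsetminus U$
(\cite{Fulton}, Proposition 1.8), and $N$ has degree zero on these
curves. Consequently $N\cdot\psi^{d-1}=0$ on $\qM_{g,n}$. Now (A) and
Lemma \ref{criterion} show that $N$ is numerically trivial.
\end{proof}

\begin{corollary}
\label{albanese}
Every numerically trivial line bundle on $\qM_{g,n}$ has finite order.
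\end{corollary}

\begin{proof}
The Albanese morphism contracts the F-curves, since they are rational.
By Proposition \ref{nef}, the pullback of an ample class from the
Albanese variety is numerically trivial. So the Albanese morphism is
constant, and (C) applies.
\end{proof}

\section{Self-intersection numbers}

We return to the notation of Section \ref{multidegrees}, with $g\geq 3$
and $n\geq 1$.

\begin{proposition}
\label{finite order}
Let $L$ be a line bundle of multidegree zero on $\shC$ such that
$x_1^*L$ is trivial. Then $L$ has finite order.
\end{proposition}

We prepare the proof with two lemmas. An \emph{elliptic tail} is a
smooth component of genus one that carries no marking and meets the
rest of the curve in one point.

\begin{lemma}
\label{tails}
A line bundle $L$ of multidegree zero on $\shC$ is trivial on every
elliptic tail $E\subset X$ with $j(E)\neq 0$.
\end{lemma}

\begin{proof}
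We work over the algebraically closed field of definition of $X$. Let
$\shE\ra\AA^1$ be the family of projective plane cubics
$$
v^2+uv=u^3+t,
$$
and let $O$ be its section at infinity. This Weierstrass equation has
$c_4=1$ and discriminant $-t(1+432t)$. In every characteristic,
therefore, all fibers are smooth or nodal, and
$j=-1/(t(1+432t))$ takes every nonzero value (\cite{Silverman}, Section
III.1). So $E$, with its point of attachment as origin, occurs as a
fiber.

Gluing the constant family $E^c\times\AA^1$ to $\shE$ along $O$ gives a
family of stable curves containing $X$. Thus $L$ induces a line bundle
on the smooth surface $\shE$. The complement of $O$ is the affine plane
with coordinates $u,v$, so this line bundle is $\O_\shE(aO)$ for some
integer $a$. Its degree on the fibers is zero, whence $a=0$.
\end{proof}

\begin{lemma}
\label{hodge}
Let $L$ be as in Proposition \ref{finite order}. Let $X\ra B$ be a
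family of stable $n$-pointed curves of genus $g$ over a smooth
connected projective curve, and $(L^2)$ the self-intersection number of
$L$ on $X$.
\begin{enumerate}
\item[(i)] We have $(L^2)\leq 0$. If equality holds, then $L$ is
numerically trivial on $X$.
\item[(ii)] Equality holds if $L$ is trivial on the normalization of
the geometric generic fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $X$ is reduced, and its irreducible components dominate
$B$. Let $S_j$ be resolutions of these components, so that
$(L^2)=\sum(L^2)_{S_j}$.

(i) Let $\Phi$ be the pullback of a closed point of $B$. On $S_j$ we
have $\Phi^2=L\cdot\Phi=0$, and $\Phi$ is not numerically trivial. By
the Hodge Index Theorem, $(L^2)_{S_j}\leq 0$, and equality implies that
$L$ is numerically equivalent to $a_j\Phi$ on $S_j$ for some
$a_j\in\QQ$. Suppose equality holds for all $j$. Two components that
meet in the generic fiber share a curve on which $\Phi$ has positive
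degree, so they have the same $a_j$. As the generic fiber is connected,
all $a_j$ coincide. They vanish because $L$ has degree zero on the
section $x_1$.

(ii) A finite base change multiplies $(L^2)$ by its degree. We may thus
assume that $L$ is trivial on the generic fiber of each $S_j\ra B$.
Then $L|_{S_j}=\O(Z_j)$ for a divisor $Z_j$ supported in fibers, and
$(L^2)_{S_j}=L\cdot Z_j=0$ because $L$ has multidegree zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite order}]
Consider the line bundle $N=\langle L,L\rangle^{-1}$ on $\shM$. By (B)
and Lemma \ref{hodge}(i), it is nef. At the geometric generic point of
an F-curve, the corresponding stable curve has only rational
components, except possibly for one elliptic tail whose $j$-invariant
is transcendental over $k$. By Lemma \ref{tails}, $L$ is trivial on the
normalization of this curve. So $N$ has degree zero on all F-curves by
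Lemma \ref{hodge}(ii), and $N$ is numerically trivial by Proposition
\ref{nef}.

Lemma \ref{hodge}(i) now shows that $L$ is numerically trivial on every
family $X\ra B$ over a smooth projective curve. Any morphism
$B\ra\shC$ factors through such a family, namely $\shC\times_\shM B$.
Hence $L$ is numerically trivial on $\shC=\sM_{g,n+1}$. It remains to
apply Corollary \ref{albanese} to a power of $L$ that descends to
$\qM_{g,n+1}$.
\end{proof}

\section{Line bundles of finite order}

We keep the same notation. The following argument is a condensed form
of the one in \cite{Schroer}, Sections 2 and 3.

\begin{proposition}
\label{torsion}
A line bundle $L$ of finite order on $\shC$ is trivial on $C_{\eta_n}$.
\end{proposition}

\begin{proof}
Let $m$ be the order of $L$. Let $q$ be the largest power of $p$
dividing $m$ if $p>0$, and put $q=1$ if $p=0$. Choose an elliptic curve
$E$ over $k$ with $j(E)\neq 0$, which is ordinary if $p>0$. This
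excludes only finitely many $j$-invariants (\cite{Silverman}, Theorem
V.3.1). The identity component of $E[m]$ is then $\mu_q$.

Let $X$ be a projective line with $n$ markings and $g$ copies of $E$
attached as elliptic tails. Clearly $L$ has multidegree zero, so it is
trivial on each component of $X$ by Lemma \ref{tails}. The dual graph
is a tree, hence $L|_X$ is trivial and $\Pic^0_{X/k}=E^g$.

Let $R=k[[t_1,\ldots,t_{3g-3+n}]]$ be the universal deformation ring of
$X$, and $J$ the relative $\Pic^0$ of the universal deformation. This
is a semiabelian scheme (\cite{BLR}, Section 9.4, Theorem 1), and in
fact an abelian scheme because its closed fiber is $E^g$. The line
bundle $L$ defines a section $s$ of the finite flat group scheme $J[m]$
that passes through the origin of the closed fiber. So $s$ factors
through the identity component $H\subset J[m]$, which is finite and
flat with closed fiber $\mu_q^g$. The Cartier dual of $H$ has \'etale
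closed fiber. It is therefore \'etale, and even constant because $R$ is
strictly henselian. Thus $H\simeq\mu_{q,R}^g$. Since $R$ is reduced,
$H(R)$ is trivial, and $s=0$.

The morphism $\Spec(R)\ra\shM$ is flat, so the field of fractions of
$R$ extends $\kappa(\eta_n)$. The class of $L|_{C_{\eta_n}}$ vanishes
over this extension field, and is therefore zero.
\end{proof}

\section{The strong Franchetta Conjecture}

We can now assemble the main result.

\begin{theorem}
\label{main}
Let $k$ be any field, $g\geq 3$ and $n\geq 0$. Then
$\Pic(C_{\eta_n}/\eta_n)$ is a free abelian group with basis
$K_{C_{\eta_n}},c_1,\ldots,c_n$.
\end{theorem}

\begin{proof}
The generic curve over an algebraic closure of $k$ is obtained from
$C_{\eta_n}$ by a field extension. This induces an injection on
rational points of the Picard scheme, and the proposed basis is defined
before the extension. So we may assume that $k$ is algebraically
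closed.

Suppose $n\geq 1$, so that $\Pic(C_{\eta_n}/\eta_n)=\Pic(C_{\eta_n})$.
We have to show that the homomorphism $e$ of Proposition
\ref{coefficients} is injective. A class in its kernel extends to a
line bundle $L$ of multidegree zero on $\shC$. Tensoring with
$\pi^*x_1^*L^{-1}$, we may assume that $x_1^*L$ is trivial. Then $L$
has finite order by Proposition \ref{finite order}, and the class is
zero by Proposition \ref{torsion}.

Finally, suppose $n=0$, and let $s\in\Pic(C_{\eta_0}/\eta_0)$. The
field $\kappa(\eta_r)$ is the function field of the $r$-fold product of
$C_{\eta_0}$, the curve $C_{\eta_r}$ is the base change of
$C_{\eta_0}$, and its marked points come from the projections. Write
$K$ for the canonical class. By the case $n=1$, we have $s=aK+bc_1$
over $\kappa(\eta_1)$ with $a,b\in\ZZ$. The two projections give two
embeddings of $\kappa(\eta_1)$ into $\kappa(\eta_2)$ over
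$\kappa(\eta_0)$, so
$$
aK+bc_1=s=aK+bc_2
$$
holds over $\kappa(\eta_2)$. The case $n=2$ yields $b=0$, hence $s=aK$.
The class $K$ has infinite order because its degree is $2g-2\neq 0$.
\end{proof}

\begin{remark}
For $n\geq 1$ the proof is explicit. If $L$ is any extension of a given
class to the universal stable curve, then the class equals
$e_0(L)K_{C_{\eta_n}}+\sum e_i(L)c_i$. In particular, the divisibility
of the degree by $2g-2$ in the unpointed case needs no separate
argument.
\end{remark}

\section{Open problems}

The method suggests two questions that we have not pursued.

\medskip
(1) Is there an equally direct proof of Proposition \ref{nef} without
the assumption that $N$ is nef? This would be the main step in a
computation of $\Pic(\qM_{g,n})\otimes\QQ$ along the same lines.

\medskip
(2) Hain \cite{Hain} also treats generic curves with level structure
over $\CC$. Lemma \ref{vanishing} applies to such families, but the
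replacement principle (R) has to be refined, because the strata break
up into several components. Can the argument be adapted to level
structures in arbitrary characteristic?

\begin{thebibliography}{99}

\bibitem{AC87}
E.\ Arbarello, M.\ Cornalba:
The Picard groups of the moduli spaces of curves.
Topology 26 (1987), 153--171.

\bibitem{AC98}
E.\ Arbarello, M.\ Cornalba:
Calculating cohomology groups of moduli spaces of curves via algebraic
geometry.
Publ.\ Math.\ IH\'ES 88 (1998), 97--127.

\bibitem{BLR}
S.\ Bosch, W.\ L\"utkebohmert, M.\ Raynaud:
N\'eron models.
Springer, Berlin, 1990.

\bibitem{Deligne}
P.\ Deligne:
Le d\'eterminant de la cohomologie.
Contemp.\ Math.\ 67 (1987), 93--177.

\bibitem{DM}
P.\ Deligne, D.\ Mumford:
The irreducibility of the space of curves of given genus.
Publ.\ Math.\ IH\'ES 36 (1969), 75--109.

\bibitem{Franchetta}
A.\ Franchetta:
Sulle serie lineari razionalmente determinate sulla curva a moduli
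generali di dato genere.
Matematiche (Catania) 9 (1954), 126--147.

\bibitem{FV}
R.\ Fringuelli, F.\ Viviani:
On the Picard group scheme of the moduli stack of stable pointed
curves.
arXiv:2005.06920.

\bibitem{Fulton}
W.\ Fulton:
Intersection theory. Second edition.
Springer, Berlin, 1998.

\bibitem{GKM}
A.\ Gibney, S.\ Keel, I.\ Morrison:
Towards the ample cone of $\overline{M}_{g,n}$.
J.\ Amer.\ Math.\ Soc.\ 15 (2002), 273--294.

\bibitem{GV}
T.\ Graber, R.\ Vakil:
Relative virtual localization and vanishing of tautological classes on
moduli spaces of curves.
Duke Math.\ J.\ 130 (2005), 1--37.

\bibitem{FGA}
A.\ Grothendieck:
Les sch\'emas de Picard: propri\'et\'es g\'en\'erales.
S\'eminaire Bourbaki, Exp.\ 236 (1962).

\bibitem{SGA6}
A.\ Grothendieck et al.:
Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch.
Lect.\ Notes Math.\ 225. Springer, Berlin, 1971.

\bibitem{Hain}
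R.\ Hain:
Torelli groups and geometry of moduli spaces of curves.
In: Current topics in complex algebraic geometry, pp.\ 97--143.
MSRI Publ.\ 28. Cambridge Univ.\ Press, Cambridge, 1995.

\bibitem{Harer83}
J.\ Harer:
The second homology group of the mapping class group of an orientable
surface.
Invent.\ Math.\ 72 (1983), 221--239.

\bibitem{Harer86}
J.\ Harer:
The virtual cohomological dimension of the mapping class group of an
orientable surface.
Invent.\ Math.\ 84 (1986), 157--176.

\bibitem{Keel}
S.\ Keel:
Basepoint freeness for nef and big line bundles in positive
characteristic.
Ann.\ of Math.\ 149 (1999), 253--286.

\bibitem{Kleiman}
S.\ Kleiman:
Toward a numerical theory of ampleness.
Ann.\ of Math.\ 84 (1966), 293--344.

\bibitem{Knudsen}
F.\ Knudsen:
The projectivity of the moduli space of stable curves II, III.
Math.\ Scand.\ 52 (1983), 161--199, 200--212.

\bibitem{Kouvidakis}
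A.\ Kouvidakis:
The Picard group of the universal Picard varieties over the moduli
space of curves.
J.\ Differential Geom.\ 34 (1991), 839--850.

\bibitem{Looijenga}
E.\ Looijenga:
On the tautological ring of $\mathcal{M}_g$.
Invent.\ Math.\ 121 (1995), 411--419.

\bibitem{Mestrano}
N.\ Mestrano:
Conjecture de Franchetta forte.
Invent.\ Math.\ 87 (1987), 365--376.

\bibitem{Moriwaki}
A.\ Moriwaki:
The $\QQ$-Picard group of the moduli space of curves in positive
characteristic.
Internat.\ J.\ Math.\ 12 (2001), 519--534.

\bibitem{Mumford70}
D.\ Mumford:
Abelian varieties.
Oxford Univ.\ Press, London, 1970.

\bibitem{Mumford83}
D.\ Mumford:
Towards an enumerative geometry of the moduli space of curves.
In: Arithmetic and geometry II, pp.\ 271--328.
Progr.\ Math.\ 36. Birkh\"auser, Boston, 1983.

\bibitem{Poonen}
B.\ Poonen:
Varieties without extra automorphisms I. Curves.
Math.\ Res.\ Lett.\ 7 (2000), 67--76.

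\bibitem{Schroer}
S.\ Schr\"oer:
The strong Franchetta Conjecture in arbitrary characteristics.
Internat.\ J.\ Math.\ 14 (2003), 371--396. arXiv:math/0203186.

\bibitem{Shioda}
T.\ Shioda:
Mordell--Weil lattices for higher genus fibration over a curve.
In: New trends in algebraic geometry, pp.\ 359--373.
Cambridge Univ.\ Press, Cambridge, 1999.

\bibitem{Silverman}
J.\ Silverman:
The arithmetic of elliptic curves. Second edition.
Springer, Dordrecht, 2009.

\bibitem{Woolf}
M.\ Woolf:
Strong Franchetta Conjecture for linear systems.
arXiv:1402.2128.

\end{thebibliography}
\end{document}
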